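\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{tha}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Carlson-Griffiths' theory without the rank condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlson-Griffiths' theory concerns mappings whose rank equals the dimension of the target. We develop Nevanlinna theory for meromorphic mappings of any rank on any complete open K\"ahler manifold. We prove a Logarithmic Derivative Lemma for jet differentials in which only the Ricci curvature appears. It yields the Second Main Theorems of Cartan and Ru. Combined with a construction of jet differentials with small poles, it also yields the inequality conjectured by Griffiths and Vojta for all mappings that do not solve a certain algebraic differential equation.
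\end{abstract}

\maketitle

\section{Introduction}

Carlson and Griffiths \cite{CG} extended Nevanlinna's defect relation to holomorphic mappings from $\mathbb C^m$ into a projective manifold. Griffiths and King \cite{GK} treated affine sources, and Shiffman \cite{Sh} treated singular divisors. Building on the probabilistic method of Carne \cite{Carne} and Atsuji \cite{At}, Dong \cite{D1} replaced $\mathbb C^m$ by a complete K\"ahler manifold; see \cite{D2,Balls} for later work on general sources. We begin with the classical result.

Throughout, $V$ is a complex projective manifold of dimension $n\geq1$, and $A$ is an ample line bundle on $V$. For an ample line bundle $L$ and $D\in|L|$, put
$$\delta_f(D)=1-\limsup_{r\to\infty}\frac{N_f(r,D)}{T_f(r,L)},\qquad
\Theta_f(D)=1-\limsup_{r\to\infty}\frac{\overline N_f(r,D)}{T_f(r,L)},$$
$$\overline{\left[\frac{c_1(K_V^*)}{c_1(L)}\right]}=\inf\big\{s\in\mathbb R:\ s\,c_1(L)+c_1(K_V)>0\big\}.$$

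\begin{tha}
Let $f:\mathbb C^m\to V$ be a holomorphic mapping of rank $n$, and let $D\in|L|$ have simple normal crossings. Then
$$\delta_f(D)\leq\overline{\left[\frac{c_1(K_V^*)}{c_1(L)}\right]}.$$
\end{tha}

The rank condition is needed to pull back a volume form. On $\mathbb C^m$ it can be relaxed for special divisors, by the theorems of Cartan \cite{Cartan} and Ru \cite{Ru}. Griffiths \cite{Gr} conjectured that algebraic non-degeneracy always suffices. In Vojta's form \cite{Vo}, the conjecture states that
\begin{equation}\label{GV}
T_f(r,L_D)+T_f(r,K_V)\leq\overline N_f(r,D)+\eps T_f(r,A)\ \big\|.
\end{equation}
The symbol $\|$ means that an inequality holds for all $r\geq1$ outside a set of finite Lebesgue measure.

Mappings of lower rank are studied through derivatives of high order, which are hard to control on a K\"ahler manifold. There are no global coordinates, and covariant derivatives bring in the whole curvature tensor together with its derivatives. On parabolic manifolds, Stoll \cite{St} avoids this difficulty by assuming that a suitable holomorphic $(m-1)$-form of controlled growth exists. Our aim is to treat mappings of any rank without such an assumption.

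Let $M$ be a connected, complete, noncompact K\"ahler manifold of dimension $m$. Let $R_M(x)$ be the least eigenvalue of its Ricci curvature at $x$, and let $B(r)$ be the geodesic ball of radius $r$ about a fixed point $o$. Set
$$R_M^-=\max\{0,-R_M\},\qquad \kappa(r)=-\frac1{2m-1}\max_{\overline{B(r)}}R_M^-,$$
$$S(r)=T(r,R_M^-)+\log\big(2-\kappa(r)\big).$$
The function $T(r,R_M^-)$ and Nevanlinna's functions are defined on geodesic balls in Section 3. If $M$ has nonnegative Ricci curvature, then $S(r)=\log2$. If $M$ is simply connected and non-positively curved, then $S(r)=O(1-\kappa(r)r^2)$, which is the curvature term of \cite{D1}.

Except in Theorem \ref{singular} and Theorem \ref{cartanru}(ii), $D$ is a reduced divisor with simple normal crossings, possibly zero. Let $E_{k,w}$ be the bundle of logarithmic jet differentials of order $k$ and weight $w\geq1$ on $(V,D)$. Our first result follows from the Logarithmic Derivative Lemma (Theorem \ref{LDL}).

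\begin{theorem}\label{jet}
Let $L$ be a line bundle on $V$ and $P\in H^0(V,E_{k,w}\otimes L^{-1})$. Let $f:M\to V$ be a meromorphic mapping with $f(M)\not\subset D$ and $f^*P\not\equiv0$. The polar divisor $Z$ of $f^*P$ is at most $w\Supp f^*D$, and for every $\eps>0$
$$T_f(r,L)\leq N(r,Z)+\eps T_f(r,A)+(w+\eps)T(r,R_M^-)+O\big(\log(2-\kappa(r))\big)\ \big\|.$$
\end{theorem}

For $M=\mathbb C$ this is the quantitative form of the fundamental vanishing theorem \cite{GG,SY,HVX}. So a Second Main Theorem obtained from logarithmic jet differentials has a counterpart on every $M$. We deduce two classical examples.

\begin{theorem}\label{cartanru}
Let $\eps>0$.

{\rm(i)} Let $f:M\to\mathbb P^n(\mathbb C)$ be a linearly non-degenerate meromorphic mapping, and let $H_1,\dots,H_q$ be hyperplanes in general position. Then
$$(q-n-1-\eps)T_f(r,\mathcal O(1))\leq\sum_{j=1}^qN^{[n]}_f(r,H_j)+O(S(r))\ \big\|.$$

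{\rm(ii)} Let $f:M\to V$ be an algebraically non-degenerate meromorphic mapping, let $L$ be ample, and let $D_1,\dots,D_q\in|L|$ be in general position. Then
$$(q-n-1-\eps)T_f(r,L)\leq\sum_{j=1}^qN_f(r,D_j)+O(S(r))\ \big\|.$$
\end{theorem}

To our knowledge, neither statement was known for general manifolds of nonnegative Ricci curvature. For an arbitrary pair $(V,D)$ we prove \eqref{GV} outside the solutions of one differential equation.

\begin{theorem}\label{second}
For every $\eps>0$ there are a constant $c>0$ and a nonzero logarithmic jet differential $P$ on $(V,D)$ with values in a line bundle, both depending only on $V,D,A,\eps$, with the following property. For every $M$ and every meromorphic mapping $f:M\to V$ with $f(M)\not\subset D$ and $f^*P\not\equiv0$,
\begin{align*}
T_f(r,L_D)+T_f(r,K_V)\leq{}&\overline N_f(r,D)+\eps T_f(r,A)\\
&+c\,T(r,R_M^-)+O\big(\log(2-\kappa(r))\big)\ \big\|.
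\end{align*}
\end{theorem}

We call $f$ \emph{jet non-degenerate} if, for every $k$, the $k$-jets of the curves $f\circ\gamma$ are Zariski dense in the space of $k$-jets of $V$. Here $\gamma$ runs over the germs of holomorphic curves in $M$. For such $f$, Theorem \ref{second} applies with every $D$ and every $\eps$.

A mapping of rank $n$ is jet non-degenerate. So is a curve $[1:z:g_2:\dots:g_n]$ whenever the $g_i$ and all their derivatives are algebraically independent over $\mathbb C(z)$. By H\"older's theorem, $[1:z:\Gamma(z)]$ is an example.

\begin{cor}[Defect relations]\label{defect}
Assume that $M$ has nonnegative Ricci curvature, or that $S(r)=o(T_f(r,A))$.

{\rm(i)} In the two cases of Theorem {\rm\ref{cartanru}}, the defects of the given divisors have sum at most $n+1$.

{\rm(ii)} If $f$ is jet non-degenerate, $L$ is ample and $D\in|L|$, then
$$\Theta_f(D)\leq\overline{\left[\frac{c_1(K_V^*)}{c_1(L)}\right]}.$$
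\end{cor}

Part (ii) contains Theorem A. For singular divisors we obtain the following, where $\lct$ is the log canonical threshold.

\begin{theorem}\label{singular}
Let $D$ be any nonzero effective divisor on $V$, and let $f:M\to V$ be jet non-degenerate. Then for every $\eps>0$
$$\lct(D)\,m_f(r,D)+T_f(r,K_V)\leq\eps T_f(r,A)+O(S(r))\ \big\|.$$
\end{theorem}

For entire curves, \eqref{GV} is known for semi-abelian varieties \cite{NWY}. Weaker inequalities are known for general hypersurfaces of large degree \cite{HVX,BD}. Sharp hyperbolicity bounds for almost every hypersurface in high dimension appear in \cite{GHX}.

When $M=\mathbb C$ and $D=0$, Theorem \ref{second} follows from Demailly's existence theorem for twisted jet differentials \cite{Dem}. The logarithmic version of that theorem puts a large constant in front of $\overline N_f(r,D)$. Orbifold jet differentials do not remove this loss, since they need not exist on orbifolds of general type \cite{CDR,CDDR}. The concentration phenomenon in Section 5.2 is Demailly's, and our count of sections follows the algebraic approach of Cadorel \cite{Cad}. The additional step is to bound the poles for all orders of contact with $D$ at once, which gives the coefficient one.

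We do not prove Griffiths' conjecture in full. Algebraically non-degenerate mappings with $f^*P\equiv0$ are not covered by Theorem \ref{second}. Also, for mappings of rank $n$ the theorems of \cite{CG,D1} have a smaller error than $\eps T_f(r,A)$.

\section{Preliminaries}

\subsection{Jet differentials}
We refer to \cite{GG,DL}. For a local holomorphic function $\phi$, let $d^j\phi$ be the function that assigns $(\phi\circ\gamma)^{(j)}(0)$ to a germ of curve $\gamma$. In local coordinates $x_1,\dots,x_n$, a \emph{jet differential} of order $k$ and weight $w$ is a polynomial in the $d^jx_i$, $1\leq j\leq k$, with holomorphic coefficients. It is required to be homogeneous of weight $w$, where $d^jx_i$ has weight $j$. The \emph{degree} of a monomial is its ordinary degree in these variables, and is at most $w$.

If $D=\{x_1\cdots x_s=0\}$, the sections of $E_{k,w}$ are obtained by using $d^j\log x_i$ instead of $d^jx_i$ for $i\leq s$. By the chain rule,
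$$d^j\phi=\sum_i\frac{\partial\phi}{\partial x_i}\,d^jx_i+(\text{terms of degree at least }2).$$
Hence the sections whose monomials all have degree at least $l$ form a subbundle of $E_{k,w}$. With $\Omega=\Omega_V(\log D)$, the $l$-th quotient of this filtration is
\begin{equation}\label{graded}
\bigoplus\ \Sym^{l_1}\Omega\otimes\dots\otimes\Sym^{l_k}\Omega,\qquad \sum_jl_j=l,\quad\sum_jjl_j=w.
\end{equation}

Let $Q\not\equiv0$ be a meromorphic jet differential on $M$, and let $l$ be the least degree of its monomials. For the same reason, the part of degree $l$ is a globally defined meromorphic section of a direct sum of subbundles of $\Omega_M^{\otimes l}$. We call it the \emph{leading tensor} $\ini(Q)$. Its poles are bounded by those of $Q$.

Let $f:M\to V$ be meromorphic and let $L$ be a Hermitian line bundle on $V$. Writing $L$ as a difference of very ample bundles and using reduced representations of $f$, we extend $f^*L$ across the indeterminacy set of $f$. The local weights of its metric are then differences of plurisubharmonic functions. The indeterminacy set has codimension at least two, so meromorphic sections extend across it with the same bound on their poles.

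\subsection{Brownian motions}
Let $X_t$ be the Brownian motion on $M$ with generator $\Delta/2$, started at $o$. Let $\tau_r$ be its exit time from $B(r)$. Fix $r_0\in(0,1)$ below the injectivity radius at $o$.

A stopping time $\sigma$ is \emph{admissible} if $\tau_{r_0}\leq\sigma\leq\tau_\varrho$ for some $\varrho$. It may depend on an independent random variable. We write $\E_\sigma[v]=\E[v(X_\sigma)]$. Let $g$ be the Green function of $\Delta/2$ on a smooth bounded domain containing $\overline{B(\varrho)}$, and put
$$G_\sigma(x)=\E\big[g(X_{\tau_{r_0}},x)\big]-\E\big[g(X_\sigma,x)\big].$$
This function does not depend on the domain. Since $g(\cdot,x)$ is superharmonic, $G_\sigma$ is nonnegative and increases with $\sigma$. It is bounded and vanishes outside $\overline{B(\varrho)}$. For $\sigma=\tau_r$ it equals $g_r(o,\cdot)-g_{r_0}(o,\cdot)$, where $g_r$ is the Green function of $B(r)$.

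For measurable $\phi\geq0$ we have the co-area formula
$$\int G_\sigma\phi\,dV=\E\int_{\tau_{r_0}}^\sigma\phi(X_t)\,dt.$$
Suppose that $v$ is locally a difference of subharmonic functions near $\overline{B(\varrho)}$. The Riesz decomposition shows that $v(X_\sigma)$ is integrable and gives the Dynkin formula
\begin{equation}\label{dynkin}
\E_\sigma[v]-\E_{\tau_{r_0}}[v]=\frac12\int G_\sigma\,\Delta v.
\end{equation}

\subsection{Curvatures}
We use two standard inequalities, both in the sense of distributions. If $\theta\not\equiv0$ is a local holomorphic section of a direct sum of copies of $\Omega_M^{\otimes l}$, the Bochner formula \cite[Chapter III]{Ko} gives
\begin{equation}\label{bochner}
\Delta\log|\theta|\geq-l\,R_M^-.
\end{equation}
If $\rho$ is the distance from $o$, the Laplacian comparison theorem gives
\begin{equation}\label{comparison}
\Delta\rho\leq(2m-1)\big(\rho^{-1}+\sqrt{-\kappa(r)}\big)\quad\text{on }B(r)\setminus\{o\}.
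\end{equation}

\section{First Main Theorem}

In this section $\sigma$ is any admissible stopping time. Implied constants never depend on stopping times or radii.

\subsection{Nevanlinna's functions}
Let $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. For a closed $(1,1)$-current $\eta$ that is locally $dd^cv$, with $v$ a difference of plurisubharmonic functions, set
$$T(\sigma,\eta)=\frac14\int G_\sigma\,\Delta v.$$
We write $N(\sigma,Z)$ instead when $\eta$ is a divisor $Z$. Define
\begin{gather*}
T_f(\sigma,L)=T(\sigma,f^*c_1(L,h)),\qquad N_f(\sigma,D)=N(\sigma,f^*D),\\
\overline N_f(\sigma,D)=N(\sigma,\Supp f^*D),\qquad m_f(\sigma,D)=\E_\sigma\Big[\log\frac1{\|s_D\circ f\|}\Big],\\
T(\sigma,R_M^-)=\frac12\int G_\sigma R_M^-\,dV.
\end{gather*}
Here $s_D$ is the canonical section of $L_D$, normalized by $\|s_D\|\leq1$. The metric of $A$ is taken with positive curvature. The function $N_f^{[n]}$ counts multiplicities cut off at $n$. For a meromorphic function $u$ we put $T(\sigma,u)=T_u(\sigma,\mathcal O(1))$.

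When $\sigma=\tau_r$ we write $r$ in place of $\sigma$. We then recover the functions of \cite{D1} up to constants; subtracting $g_{r_0}$ avoids conditions on $f(o)$.

\subsection{First Main Theorem}
Let $f(M)\not\subset D$. The Poincar\'e-Lelong formula and \eqref{dynkin} give
\begin{equation}\label{FMT}
T_f(\sigma,L_D)=m_f(\sigma,D)+N_f(\sigma,D)+O(1).
\end{equation}
In particular, let $\phi$ be a rational function on $V$ that is regular at some value of $f$. Write $\phi$ as a quotient of sections of a power of $A$, with denominator nonzero at that value. Then \eqref{FMT} gives
\begin{equation}\label{rational}
T(\sigma,\phi\circ f)=O\big(T_f(\sigma,A)+1\big).
\end{equation}

\begin{lemma}\label{tensor}
Let $\theta\not\equiv0$ be a meromorphic section of a direct sum of copies of $\Omega_M^{\otimes l}\otimes f^*L$, with poles bounded by a divisor $Z$. Then
$$\E_\sigma[\log|\theta|]\geq-T_f(\sigma,L)-N(\sigma,Z)-l\,T(\sigma,R_M^-)-O(1).$$
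\end{lemma}

\begin{proof}
Locally $\theta=\phi^{-1}\theta_0\otimes e$, where $\phi$ defines $Z$, the tensor $\theta_0$ is holomorphic, and $e$ is a frame of $f^*L$. So $\log|\theta|=\log|\theta_0|-\log|\phi|+\log|e|$. Apply \eqref{dynkin} and \eqref{bochner}.
\end{proof}

\begin{lemma}\label{ratio}
Let $\theta$ and $\theta'=u\theta$ be nonzero meromorphic $p$-forms with poles bounded by $Z$. Then
$$T(\sigma,u)\leq\E_\sigma\big[\log^+|\theta|+\log^+|\theta'|\big]+N(\sigma,Z)+p\,T(\sigma,R_M^-)+O(1).$$
\end{lemma}

\begin{proof}
Locally write $u=u_1/u_0$ with $u_0,u_1$ coprime. The forms $\theta/u_0=\theta'/u_1$ have poles bounded by $Z$. They define a section of $\Omega_M^{\otimes p}\otimes u^*\mathcal O(-1)$ of norm $(|\theta|^2+|\theta'|^2)^{1/2}$. Apply Lemma \ref{tensor}.
\end{proof}

\section{Logarithmic Derivative Lemma}

\subsection{Calculus Lemma}
We stop the Brownian motion at a random point between two geodesic spheres. No estimate of harmonic measure is then needed. For $1\leq r<r'$, put $h=r'-r$ and
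$$\Lambda=5h^{-2}+(2m-1)\big(r^{-1}+\sqrt{-\kappa(r')}\big)h^{-1}.$$

\begin{lemma}[Calculus Lemma]\label{calculus}
There is a stopping time $\sigma$ with $\tau_r\leq\sigma\leq\tau_{r'}$ such that the law of $X_\sigma$ is absolutely continuous and, for all measurable $\phi\geq0$,
\begin{align}
\E_\sigma[\log\phi]&\leq\log\int G_\sigma\phi\,dV+\log(8\Lambda),\label{cal1}\\
\E_\sigma[\log(1+\phi)]&\leq\log\Big(1+\int G_\sigma\phi\,dV\Big)+\log(4+8\Lambda).\label{cal2}
\end{align}
\end{lemma}

\begin{proof}
On $B(r')$ let $\Phi=(1-s^2)^{-1}$, where $s=(\rho-r)^+/h$. Let $q=2\Lambda\Phi^2$ where $\rho>r$, and $q=0$ elsewhere. As a function of $\rho$, $\Phi$ is of class $C^1$, with
$$0\leq\Phi'\leq2\Phi^2/h,\qquad\Phi''\leq10\Phi^3/h^2.$$
So \eqref{comparison} gives $\Delta\Phi\leq q\Phi$ on $B(r')$.

Take an independent exponential variable of mean one. Let $\sigma$ be the first time at which $\int_0^tq(X_u)\,du$ exceeds it, or $\tau_{r'}$ if this has not happened before $\tau_{r'}$. For $r<\varrho<r'$ and $\phi\geq0$,
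\begin{equation}\label{killing}
\E\big[\phi(X_\sigma);\ \sigma<\tau_\varrho\big]=\E\int_0^{\sigma\wedge\tau_\varrho}(q\phi)(X_t)\,dt.
\end{equation}
Together with \eqref{dynkin}, this gives
$$\E\big[\Phi(X_{\sigma\wedge\tau_\varrho})\big]\leq1+\tfrac12\E\big[\Phi(X_\sigma);\ \sigma<\tau_\varrho\big].$$
Hence the left side is at most $2$. Since $\Phi\to\infty$ as $\rho\to r'$, the probability that $\sigma\geq\tau_\varrho$ tends to zero as $\varrho\to r'$. Therefore $\E_\sigma[\Phi]\leq2$, and \eqref{killing} shows that $X_\sigma$ has law $qG_\sigma\,dV$.

In particular $\E_\sigma[\phi/q]\leq\int G_\sigma\phi\,dV$. Where $q>0$ we have
$$\phi=\frac\phi q\cdot2\Lambda\Phi^2,\qquad1+\phi\leq\Big(1+\frac\phi q\Big)(1+2\Lambda)\Phi^2.$$
Both estimates now follow from the concavity of the logarithm.
\end{proof}

In the rest of this section, $\sigma$ is the stopping time of Lemma \ref{calculus}.

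\subsection{Logarithmic Derivative Lemma}
The first-order case is a version of the lemmas in \cite{At,D1}.

\begin{lemma}\label{first}
For a meromorphic function $u\not\equiv0$ on $M$,
$$\E_\sigma\big[\log^+|d\log u|\big]=O\big(\log(2+T(\sigma,u))+\log(2+\Lambda)\big).$$
\end{lemma}

\begin{proof}
Put $\psi=(1+\log^2|u|)^{1/2}$ and $\phi=\psi^{-3}\big|\nabla\log|u|\big|^2$. Locally write $u=u_1/u_0$ with $u_0,u_1$ coprime. The function $\sqrt{1+(a-b)^2}+a+b$ is convex and nondecreasing in $a$ and $b$. Hence $\psi+\log|u_0u_1|$ is plurisubharmonic. Off the divisor of $u$ its Laplacian is $\phi$, so its Laplacian is at least $\phi\,dV$. By \eqref{dynkin} and \eqref{FMT},
$$\frac12\int G_\sigma\phi\,dV\leq\E_\sigma[\psi]+N_u(\sigma,0)+N_u(\sigma,\infty)+O(1)\leq2T(\sigma,u)+O(1).$$
The last inequality also bounds $\E_\sigma[\psi]$. Finally,
$$\log^+|d\log u|\leq\tfrac12\log(1+\phi)+\tfrac32\log\psi+O(1).$$
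Apply \eqref{cal2} to the first term and concavity to the second.
\end{proof}

For higher derivatives we take coordinates from among the functions themselves and their derivatives. We enlarge this supply until the largest available Jacobian has almost stopped growing.

\begin{theorem}[LDL]\label{LDL}
Let $u_1,\dots,u_N$ be nonzero meromorphic functions on $M$, not all constant. Let $k\geq1$ and $\delta>0$. There is a function $\Psi\geq1$ on $M$, depending on $\sigma$, with the following properties.

{\rm(i)} We have
$$\E_\sigma[\log\Psi]\leq\delta\Big(\sum_iT(\sigma,u_i)+T(\sigma,R_M^-)\Big)+O\big(\log(2+\Lambda)\big).$$

{\rm(ii)} For almost every $x\in M$ the following holds. Let $Q$ be a polynomial of weight $w$ in the $d^j\log u_i$, $1\leq j\leq k$, which is not zero as a jet differential near $x$. Suppose that its coefficients are holomorphic near $x$ and have modulus at most one at $x$. Then $|\ini(Q)(x)|\leq C\,\Psi(x)^w$, where $C$ depends only on $m,N,k,w$.
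\end{theorem}

\begin{proof}
Put
$$\mathcal T=\sum_iT(\sigma,u_i)+T(\sigma,R_M^-),\qquad\mathcal E=\log(2+\mathcal T)+\log(2+\Lambda).$$
Over the field of meromorphic functions, the $du_i$ span a space of some dimension $p\geq1$. Call a meromorphic function \emph{basic} if its differential lies in this space. For a $p$-tuple $y$ of nonzero basic functions, set
$$\theta_y=d\log y_1\wedge\dots\wedge d\log y_p.$$
If $\theta_y\not\equiv0$, define $\partial_{y,a}u$ for basic $u$ by $du=\sum_a(\partial_{y,a}u)\,d\log y_a$.

Near a general point the $\log y_a$ are part of a coordinate system. The basic functions are those that depend only on these coordinates, and the $\partial_{y,a}$ are the partial derivatives. So $\partial_{y,a}u$ is again basic. By Cramer's rule,
\begin{equation}\label{cramer}
\partial_{y,a}\log u=\theta_{y'}/\theta_y,
\end{equation}
where $y'$ is obtained from $y$ by replacing $y_a$ with $u$.

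Let $U_0=\{u_1,\dots,u_N\}$. Let $U_{s+1}$ consist of $U_s$ and all nonzero functions $\partial_{y,a}\log u$ with $u\in U_s$, $y\in U_s^p$ and $\theta_y\not\equiv0$. These sets are finite. Put
$$J_s=\max_{y\in U_s^p}|\theta_y|,\qquad\Xi_s=1+\max_{u\in U_s}|d\log u|.$$

\emph{Step 1: growth.} We claim that for each fixed $s$,
\begin{equation}\label{induction}
T(\sigma,u)=O(\mathcal T+\mathcal E)\ \text{ for }u\in U_s,\qquad\E_\sigma[\log\Xi_s]=O(\mathcal E).
\end{equation}
The first estimate is clear for $s=0$, and it implies the second by Lemma \ref{first}. Suppose that both hold for $s$. Let $Z_s$ be the sum of the zero and polar divisors of the members of $U_s$. It bounds the poles of $\theta_y$ for $y\in U_s^p$. Moreover
$$N(\sigma,Z_s)\leq2\sum_{u\in U_s}T(\sigma,u)+O(1),\qquad J_s=O(\Xi_s^p).$$
So \eqref{cramer} and Lemma \ref{ratio} give the first estimate for $s+1$. This proves the claim.

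\emph{Step 2: choice of $s$.} Lemma \ref{tensor}, applied to a nonzero $\theta_y$ with $y\in U_0^p$, gives
$$\E_\sigma[\log J_0]\geq-(p+2)\mathcal T-O(1).$$
Fix an integer $b\geq2(p+2)/\delta$. By \eqref{induction}, $\E_\sigma[\log J_{bk}]\leq O(\mathcal E)$. Hence the $b$ nonnegative numbers
$$\E_\sigma[\log(J_{s+k}/J_s)],\qquad s=0,k,\dots,(b-1)k,$$
have sum at most $(p+2)\mathcal T+O(\mathcal E)$. For one of these values of $s$, the number is at most $\delta\mathcal T/2+O(\mathcal E)$. Put
$$\Gamma=J_{s+k}/J_s,\qquad\Psi=\Gamma\,\Xi_s.$$
A constant multiple of $\log(2+\mathcal T)$ is at most $\delta\mathcal T/2+O(1)$, so (i) holds.

\emph{Step 3: the pointwise bound.} Take $x$ outside the zeros and poles of the functions in $U_{bk}$ and of the nonzero forms $\theta_y$ built from them. Choose $y\in U_s^p$ with $|\theta_y(x)|=J_s(x)$. Put $t_a=\log y_a$ and $\partial_a=\partial_{y,a}$. By \eqref{cramer},
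$$|\partial_a\log v|(x)\leq\Gamma(x)\qquad\text{for all }v\in U_{s+k}.$$

If $v\in U_{s'}$ with $s'\geq s$, then $v'=\partial_a\log v$ is zero or belongs to $U_{s'+1}$. In the second case $\partial_cv'=v'\,\partial_c\log v'$. By induction, for $1\leq|\alpha|\leq k$, the derivative $\partial^\alpha\log u_i$ is a sum of at most $|\alpha|!$ products, each of $|\alpha|$ factors $\partial_a\log v$ with $v\in U_{s+k}$. Therefore
$$|\partial^\alpha\log u_i|(x)\leq|\alpha|!\,\Gamma(x)^{|\alpha|}.$$

Complete $t_1,\dots,t_p$ to coordinates at $x$. By the chain rule, $Q$ is a polynomial in the $d^jt_a$, and the coefficient of a monomial of degree $l$ is $O(\Gamma(x)^l)$ at $x$. The leading tensor may be computed in any coordinates, and $|dt_a|\leq\Xi_s$. So, if $\ini(Q)$ has degree $l\leq w$, its norm at $x$ is $O(\Psi(x)^l)$. This proves (ii).
\end{proof}

\subsection{Return to geodesic balls}

\begin{lemma}\label{borel}
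Let $f:M\to V$ be meromorphic, and let $D$ be any effective divisor with $f(M)\not\subset D$. For every $r\geq1$ outside a set of finite measure, one can choose $r'>r$ so that
$$\log(2+\Lambda)=O\Big(\log\big(2+T_f(r,A)+T(r,R_M^-)\big)+\log(2-\kappa(r))\Big)$$
and so that replacing $\sigma$ by $r$ changes each of
$$T_f(\sigma,L),\qquad T(\sigma,R_M^-),\qquad N(\sigma,Z)$$
by $O(1)$. Here $L$ is any fixed line bundle, and $Z$ is any effective divisor bounded by a fixed multiple of $f^*D$.
\end{lemma}

\begin{proof}
This is Borel's argument. Put
$$F(r)=1+T_f(r,A)+N_f(r,D)+T(r,R_M^-)+\log(2-\kappa(r))$$
and $r'=r+F(r)^{-2}$. Each summand is nonnegative and nondecreasing. For an integer $j\geq1$, the set of $r$ with $j\leq F(r)<j+1$ and $F(r')>F(r)+1$ has diameter at most $j^{-2}$. So, outside a set of finite measure, each summand increases by at most one from $r$ to $r'$.

The bound for $\Lambda$ follows, since $N_f(r,D)=O(T_f(r,A)+1)$. For the other assertions, use $G_{\tau_r}\leq G_\sigma\leq G_{\tau_{r'}}$ and the fact that the curvature of $L$ lies between two multiples of that of $A$.
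\end{proof}

\begin{proof}[Proof of Theorem \ref{jet}]
Cover $V$ by finitely many Zariski open sets, each carrying regular functions $x_1,\dots,x_n$ with independent differentials, such that $D=\{x_1\cdots x_s=0\}$ and $x_{s+1},\dots,x_n$ have no zeros. On such a set, $P$ is a polynomial in the $d^j\log x_i$ with regular coefficients. Since $d^j\log(x_i\circ f)$ has poles of order at most $j$, we get $Z\leq w\Supp f^*D$.

The coefficients of $P$ are bounded on a relatively compact shrinking of this covering. Apply Theorem \ref{LDL} to all the functions $x_i\circ f$ from those sets that meet the image of $f$. We obtain $|\ini(f^*P)|=O(\Psi^w)$ almost everywhere. Lemma \ref{tensor} then gives
$$T_f(\sigma,L)\leq N(\sigma,Z)+w\,T(\sigma,R_M^-)+w\,\E_\sigma[\log\Psi]+O(1).$$
By \eqref{rational}, for $\delta$ small enough,
$$w\,\E_\sigma[\log\Psi]\leq\frac\eps2\big(T_f(\sigma,A)+T(\sigma,R_M^-)\big)+O\big(\log(2+\Lambda)\big).$$
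Lemma \ref{borel} completes the proof.
\end{proof}

\section{Second Main Theorem}

\subsection{The theorems of Cartan and Ru}
For sections $s_0,\dots,s_e$ of a line bundle $L$, the Wronskian $W=\det(d^is_j)_{0\leq i,j\leq e}$ is a holomorphic jet differential of weight $e(e+1)/2$ with values in $L^{e+1}$.

If the $s_j\circ f$ are linearly independent, then $f^*W\not\equiv0$. Indeed, in a coordinate ball where $f$ is holomorphic, choose $e+1$ points at which the matrix of values is invertible. Join them by a path, approximate the path by a polynomial curve $\gamma$ through the same points, and restrict $\gamma$ to a thin neighborhood of the parameter interval. The functions $s_j\circ f\circ\gamma$ are linearly independent, so their Wronskian is not zero.

We quote the pointwise inequality behind Ru's theorem. It is the filtration estimate in the proof of the General Theorem of Ru and Vojta \cite{RV}, in the case $\beta(L,D_j)=1/(n+1)$.

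\begin{lemma}[\cite{RV}]\label{filtration}
Let $L$ be ample, let $D_1,\dots,D_q\in|L|$ be in general position, and let $\eps>0$. There are an integer $N\geq1$ and finitely many bases $\mathcal B$ of $H^0(V,L^N)$ such that, with $e+1=h^0(V,L^N)$,
$$\sum_{j=1}^q\log\frac1{\|s_{D_j}\|}\leq\frac{n+1+\eps}{N(e+1)}\max_{\mathcal B}\sum_{s\in\mathcal B}\log\frac1{\|s\|}+O(1)\quad\text{on }V.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{cartanru}]
(i) We may assume $q>n+1$. Let $F_j$ be a linear form defining $H_j$, and let $W$ be the Wronskian of the homogeneous coordinates. Near any point, choose $n+1$ of the $F_j$, including all those that vanish there. The quotient of $W$ by their product is a constant multiple of $\det(d^iF_j/F_j)$. Hence $P=W/(F_1\cdots F_q)$ is a logarithmic jet differential with values in $\mathcal O(n+1-q)$.

Along a divisor on which $F_j\circ f$ vanishes to order $\nu$, the quotient $d^i(F_j\circ f)/(F_j\circ f)$ has a pole of order at most $\min\{i,\nu\}$. So the poles of $f^*P$ contribute at most $\sum_jN_f^{[n]}(r,H_j)$. Apply Theorem \ref{jet}.

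(ii) Use Lemma \ref{filtration}. Let $W$ be the Wronskian of a basis of $H^0(V,L^N)$, and let $w$ be its weight. For each basis $\mathcal B=(s_0,\dots,s_e)$, the quotient $W/(s_0\cdots s_e)$ is a polynomial with constant coefficients in the $d^i\log(s_j/s_0)$. Apply Theorem \ref{LDL} to all the functions $(s_j/s_0)\circ f$. Almost everywhere,
$$\log|\ini(f^*W)|\leq w\log\Psi-\max_{\mathcal B}\sum_{s\in\mathcal B}\log\frac1{\|s\circ f\|}+O(1).$$
The tensor $\ini(f^*W)$ is holomorphic. By Lemmas \ref{tensor} and \ref{filtration}, with $\delta$ small enough,
$$\sum_jm_f(\sigma,D_j)\leq(n+1+2\eps)T_f(\sigma,L)+O\big(T(\sigma,R_M^-)+\log(2+\Lambda)\big).$$
Now use \eqref{FMT} and Lemma \ref{borel}, and rename $\eps$.
\end{proof}

\subsection{Jet differentials with small poles}
In this subsection line bundles are written additively, and $A$ need only be big. We prove the following.

\begin{theorem}\label{poles}
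Let $\eps>0$ be rational. There are positive integers $k,w,\lambda$, with $\lambda\eps\in\mathbb Z$, and a nonzero section
$$P\in H^0(V,E_{k,w}\otimes\mathcal L),\qquad\mathcal L=\lambda(\eps A-K_V-D),$$
with the following property. For every meromorphic mapping $f:M\to V$ with $f(M)\not\subset D$, the poles of $f^*P$ are bounded by $\lambda(\Supp f^*D+2\eps f^*D)$.
\end{theorem}

Let $\mathcal I$ be the set of $n\times k$ matrices $I=(I_{ij})$ of nonnegative integers with $\sum jI_{ij}=w$. It indexes the monomials of $E=E_{k,w}$. Put
$$d_i(I)=\sum_jI_{ij},\qquad|I|=\sum_id_i(I),\qquad\ell_k=\sum_{j=1}^k\frac1j,\qquad\lambda=\frac{w\ell_k}{nk}.$$
We take $k$ large, and then $w$ large and sufficiently divisible. The constants $C$ and $c_1$ below depend on neither $k$ nor $w$. Call $I$ \emph{$\delta$-typical} if $|d_i(I)-\lambda|\leq\delta\lambda$ for all $i$.

\begin{lemma}\label{typical}
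For $\delta>0$ and an integer $e\geq0$,
$$\sum_{I\text{ not }\delta\text{-typical}}(\lambda+|I|)^e\leq\frac C{\ell_k}\,\lambda^e\,\#\mathcal I.$$
\end{lemma}

\begin{proof}
This is the computation of \cite{Dem}. Put $N=nk$. As $w\to\infty$, the points $t=(jI_{ij}/w)$ become uniformly distributed on the simplex $\{t_{ij}\geq0,\ \sum t_{ij}=1\}$.

For the uniform law, each $Nt_{ij}$ has mean $1$, variance at most $1$, and $p$-th moment at most $p!$. Distinct coordinates are negatively correlated. Now
$$\frac{d_i(I)}\lambda=\frac1{\ell_k}\sum_j\frac{Nt_{ij}}j$$
is a convex combination of these variables. It therefore has mean $1$, variance at most $2/\ell_k^2$, and $p$-th moment at most $p!$. By Chebyshev's inequality, the non-typical $I$ have limiting proportion at most $2n/(\delta\ell_k)^2$. The Cauchy-Schwarz inequality gives the result.
\end{proof}

\begin{lemma}\label{many}
There is $c_1>0$ such that $h^0(V,E\otimes\mathcal L)\geq c_1\lambda^n\#\mathcal I$.
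\end{lemma}

\begin{proof}
Resolve a rational section of the flag bundle of $\Omega$. We obtain a birational morphism $\pi:\tilde V\to V$ from a projective manifold such that $\pi^*\Omega$ has a filtration with line bundle quotients $L_1,\dots,L_n$. Their sum is $\pi^*(K_V+D)$. By \eqref{graded}, $\pi^*E$ has a filtration with quotients $\sum_id_i(I)L_i$, one for each $I\in\mathcal I$.

Choose a very ample $B$ on $\tilde V$ such that all $B\pm L_i$ are globally generated and $B-K_{\tilde V}$ is ample. Since $A$ is big, there is a rational $\eta>0$ such that sufficiently divisible multiples of $\eps\pi^*A-\eta B$ have nonzero sections. Hence $h^0(V,E\otimes\mathcal L)$ is at least $h^0$ of a vector bundle on $\tilde V$ that is filtered with quotients
$$N_I=\lambda\eta B+\sum_i(d_i(I)-\lambda)L_i.$$
The function $h^0-h^1$ is superadditive in short exact sequences. Therefore
$$h^0(V,E\otimes\mathcal L)\geq\sum_{I\in\mathcal I}\big(h^0(N_I)-h^1(N_I)\big).$$

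Let $\delta=\eta/(2n)$. If $I$ is $\delta$-typical, then $N_I$ is the sum of a globally generated bundle and $aB$, with $a\geq\lambda\eta/2$. So $h^1(N_I)=0$ by Kodaira's theorem, and $h^0(N_I)\geq(\lambda\eta/2)^n/n!$.

For every $I$ we have $h^1(N_I)\leq C(\lambda+|I|)^n$. This standard bound holds for all cohomology groups. It follows by induction on the dimension: write the fixed bundles as differences of very ample ones, and add or subtract one smooth divisor at a time. Lemma \ref{typical}, with $e=0$ and $e=n$, completes the proof.
\end{proof}

Let $Y$ be a component of $D$ and let $\mu\geq1$ be an integer. Near a point of $Y$, take coordinates adapted to $D$ with $Y=\{x_1=0\}$. Put
$$y_{1j}=x_1^{-1/\mu}\,d^j(x_1^{1/\mu}).$$
For $i\geq2$ let $y_{ij}$ be the usual generator $d^j\log x_i$ or $d^jx_i$. The element $y_{1j}$ equals $\mu^{-1}d^j\log x_1$ plus a polynomial in the $d^{j'}\log x_1$, $j'<j$, with constant coefficients and with terms of degree at least two. So the monomials $y^I$ form a local basis of $E$, compatible with the filtration by degree.

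Let $E^{Y,\mu}\subset E$ be the subsheaf that equals $E$ off $Y$ and is generated near $Y$ by the monomials $x_1^ay^I$ with
\begin{equation}\label{condition}
d_1(I)-\mu a\leq\lambda(1+\eps\mu).
\end{equation}
This definition does not depend on the coordinates. On the local cover $x_1=g^\mu$ we have $y_{1j}=d^jg/g$. So a section belongs to $E^{Y,\mu}$ exactly when its pull-back has a pole of order at most $\lambda(1+\eps\mu)$ along $g=0$, and any two such covers are locally isomorphic over $V$. Note that $E^{Y,\mu}=E$ for large $\mu$.

\begin{lemma}\label{few}
We have
$$\sum_Y\sum_{\mu\geq1}h^0\big(V,(E/E^{Y,\mu})\otimes\mathcal L\big)\leq\frac C{\ell_k}\lambda^n\#\mathcal I.$$
\end{lemma}

\begin{proof}
Fix $Y$, and let $\Omega'$ be the kernel of the residue map $\Omega|_Y\to\mathcal O_Y$. We filter $E$ in three stages. First filter by the degree $l$. Then filter each quotient by the powers $a$ of the ideal of $Y$. Finally use the filtration induced by $\Omega'\subset\Omega|_Y$, which is indexed by the value $d$ of $d_1(I)$.

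The resulting piece $\mathcal G_{l,a,d}$ is a vector bundle on $Y$. It has a local basis consisting of the $x_1^ay^I$ with $|I|=l$ and $d_1(I)=d$. It is a direct sum of bundles
$$\Sym^{l_1}\Omega'\otimes\dots\otimes\Sym^{l_k}\Omega'\otimes\mathcal O_Y(-aY),\qquad\sum_jl_j=l-d.$$
Locally, $E^{Y,\mu}$ and all terms of this filtration are generated by monomials $x_1^ay^I$. Hence $E/E^{Y,\mu}$ has a finite filtration whose quotients are exactly the $\mathcal G_{l,a,d}$ with
\begin{equation}\label{violation}
\mu a+\lambda(1+\eps\mu)<d.
\end{equation}

Choose a very ample $B_Y$ on $Y$ such that $\Omega'$ injects into $B_Y^{\oplus(n-1)}$, and such that $\mathcal O_Y(-Y)$, $A|_Y$ and $-(K_V+D)|_Y$ inject into $B_Y$. Under \eqref{violation} we have $a\leq l$. So $\mathcal G_{l,a,d}\otimes\mathcal L$ injects into the direct sum of $\operatorname{rank}\mathcal G_{l,a,d}$ copies of $(2l+\lambda+\lambda\eps)B_Y$. Therefore
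$$h^0(Y,\mathcal G_{l,a,d}\otimes\mathcal L)\leq C(\lambda+l)^{n-1}\operatorname{rank}\mathcal G_{l,a,d}.$$

For given $I$ and $d=d_1(I)$, at most $d^2/(\eps\lambda)$ pairs $(\mu,a)$ satisfy \eqref{violation}. There are none if $I$ is $\eps$-typical. The sum over $\mu$ is thus at most
$$\frac C\lambda\sum_{I\text{ not }\eps\text{-typical}}(\lambda+|I|)^{n+1}.$$
Apply Lemma \ref{typical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poles}]
Since $\ell_k\to\infty$, Lemmas \ref{many} and \ref{few} give a nonzero section $P$ of $E\otimes\mathcal L$ that belongs to $E^{Y,\mu}\otimes\mathcal L$ for all $Y$ and $\mu$.

Let $Z$ be a component of $f^*D$, of multiplicity $\nu$, and let $x$ be a general point of $Z$. Take coordinates centered at $f(x)$ with $D=\{x_1\cdots x_s=0\}$. For $i\leq s$ we can write $x_i\circ f=g_i^{\mu_i}$, where $g_i$ has a simple zero along $Z$ and $\sum\mu_i=\nu$.

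Expand $P$ using the generators $y_{ij}=x_i^{-1/\mu_i}d^j(x_i^{1/\mu_i})$ for all $i\leq s$. Changing the generators with one index $i$ does not affect condition \eqref{condition} for another index. So every monomial $x_1^{a_1}\cdots x_s^{a_s}y^I$ that occurs in $P$ satisfies
$$d_i(I)-\mu_ia_i\leq\lambda(1+\eps\mu_i)\qquad\text{for all }i\leq s.$$
Since $f^*y_{ij}=d^jg_i/g_i$ has a simple pole, the pole of $f^*P$ along $Z$ has order at most
\begin{equation}\label{sbound}
\lambda(s+\eps\nu).
\end{equation}

It remains to replace $s$ by $1+\eps\nu$. By a \emph{round} we mean blowing up, one after another, the pairwise intersections of the strict transforms of the components of the current boundary divisor. Consider one such blow-up $\pi:V'\to V$, with exceptional divisor $E'$ and $D'=\Supp\pi^*D$. Then $D'$ has simple normal crossings, and
$$\pi^*D=D'+E',\qquad K_{V'}+D'=\pi^*(K_V+D).$$

Follow the image of $x$ under the successive lifts of $f$. If it lies on two components at the start of a round, then it lies on one of the centers of that round. So the multiplicity of the boundary along $Z$ drops by at least one. If it lies on only one component, it meets no later center. Hence, after $N_0\geq n/\eps$ rounds, it lies on only one component whenever $\nu\leq N_0$. If $\nu>N_0$, it lies on at most $n<\eps\nu$ components.

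Apply the first part of the proof to the resulting pair $(V',D')$ and to the pull-back of $A$, which is big. The bound \eqref{sbound} becomes at most $\lambda(1+2\eps\nu)$. The two pairs are isomorphic over the complement of a subset of codimension two in $V$. So the section descends to $V$ by Hartogs' theorem.
\end{proof}

\subsection{Second Main Theorem}

\begin{proof}[Proof of Theorem \ref{second}]
Take $P$ from Theorem \ref{poles}, for a rational $\eps'\in(0,1)$. Apply Theorem \ref{jet} with $\eps'$ and $L=\mathcal L^{-1}$, and divide by $\lambda$. We get
\begin{align*}
T_f(r,L_D)+T_f(r,K_V)\leq{}&\overline N_f(r,D)+2\eps'N_f(r,D)+2\eps'T_f(r,A)\\
&+(1+w/\lambda)\,T(r,R_M^-)+O\big(\log(2-\kappa(r))\big)\ \big\|.
\end{align*}
By \eqref{FMT}, $N_f(r,D)\leq CT_f(r,A)+O(1)$, where $C$ depends only on $V,D,A$. Choose $\eps'$ with $2(C+1)\eps'\leq\eps$.
\end{proof}

The next lemma shows that no growth condition is needed when the Ricci curvature is nonnegative.

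\begin{lemma}\label{growth}
If $M$ has nonnegative Ricci curvature and $f$ is nonconstant, then $T_f(r,A)\to\infty$.
\end{lemma}

\begin{proof}
Pull back a rational function to get a nonconstant meromorphic function $u=u_1/u_0$. The form $u_0du_1-u_1du_0$ is a holomorphic section of $\Omega_M\otimes u^*\mathcal O(2)$. Its squared norm is $\phi=|du|^2/(1+|u|^2)^2$, and $\int G_\sigma\phi\,dV$ is a constant multiple of $T(\sigma,u)$.

Take $r'=2r$ in Lemma \ref{calculus}, so that $\Lambda=O(r^{-2})$. Lemma \ref{tensor} and \eqref{cal1} give
$$-4T(\sigma,u)-O(1)\leq\E_\sigma[\log\phi]\leq\log T(\sigma,u)-2\log r+O(1).$$
Hence $T(2r,u)\geq T(\sigma,u)\geq\frac25\log r-O(1)$. Now use \eqref{rational}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{defect}]
By Lemma \ref{growth}, $S(r)=o(T_f(r,A))$ under either assumption. Part (i) follows from Theorem \ref{cartanru} by letting $r\to\infty$ and then $\eps\to0$.

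For (ii), let $s\,c_1(L)+c_1(K_V)>0$. Then $T_f(r,K_V)\geq-sT_f(r,L)-O(1)$. Theorem \ref{second} with $A=L$ gives
$$\big(1-s-\eps-o(1)\big)T_f(r,L)\leq\overline N_f(r,D)\ \big\|.$$
Hence $\Theta_f(D)\leq s+\eps$ for every $\eps>0$.
\end{proof}

\section{Second Main Theorem for singular divisors}

Let $D$ be any nonzero effective divisor on $V$, and let $\pi:V'\to V$ be a projective log resolution. Let $D'=\sum_jY_j$ be the simple normal crossing divisor formed by the components of $\pi^*D$ and the exceptional divisors. Write
$$\pi^*D=\sum_jp_jY_j,\qquad K_{V'}=\pi^*K_V+\sum_jq_jY_j.$$
The log canonical threshold is
$$\lct(D)=\min_{p_j>0}\frac{q_j+1}{p_j}.$$

\begin{proof}[Proof of Theorem \ref{singular}]
The lift $f':M\to V'$ of $f$ is jet non-degenerate. Let $A'$ be ample on $V'$. Since $\pi^*A$ is big and $f'$ has Zariski dense image, \eqref{FMT} gives $T_{f'}(r,A')=O(T_f(r,A)+1)$. It also gives
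\begin{align*}
&T_{f'}(r,L_{D'})+T_{f'}(r,K_{V'})\\
&\qquad=T_f(r,K_V)+\sum_j(q_j+1)\big(m_{f'}(r,Y_j)+N_{f'}(r,Y_j)\big)+O(1).
\end{align*}
We have $q_j\geq0$ and $\overline N_{f'}(r,D')\leq\sum_jN_{f'}(r,Y_j)$. So Theorem \ref{second}, applied to $f'$ with a sufficiently small parameter, yields
$$T_f(r,K_V)+\sum_j(q_j+1)\,m_{f'}(r,Y_j)\leq\eps T_f(r,A)+O(S(r))\ \big\|.$$
The theorem follows, because $m_f(r,D)=\sum_jp_jm_{f'}(r,Y_j)+O(1)$ and each $m_{f'}(r,Y_j)$ is nonnegative.
\end{proof}

\begin{cor}[Defect relation]
Let $M$ have nonnegative Ricci curvature, and let $f:M\to\mathbb P^n(\mathbb C)$ be jet non-degenerate. Then every hypersurface $D$ of degree $d$ satisfies
$$\delta_f(D)\leq\frac{n+1}{d\,\lct(D)}.$$
\end{cor}

\begin{proof}
Combine Theorem \ref{singular}, Lemma \ref{growth} and \eqref{FMT}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{At} A. Atsuji, A second main theorem of Nevanlinna theory for meromorphic functions on complete K\"ahler manifolds, J. Math. Soc. Japan 60 (2008).

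\bibitem{BD} D. Brotbek and Y. Deng, Kobayashi hyperbolicity of the complements of general hypersurfaces of high degree, Geom. Funct. Anal. 29 (2019).

\bibitem{Cad} B. Cadorel, Generalized algebraic Morse inequalities and jet differentials, arXiv:1912.03952.

\bibitem{CDDR} F. Campana, L. Darondeau, J.-P. Demailly and E. Rousseau, On the existence of logarithmic and orbifold jet differentials, arXiv:2109.00764.

\bibitem{CDR} F. Campana, L. Darondeau and E. Rousseau, Orbifold hyperbolicity, Compos. Math. 156 (2020).

\bibitem{CG} J. Carlson and P. Griffiths, A defect relation for equidimensional holomorphic mappings between algebraic varieties, Ann. of Math. 95 (1972).

\bibitem{Carne} T. K. Carne, Brownian motion and Nevanlinna theory, Proc. London Math. Soc. 52 (1986).

\bibitem{Cartan} H. Cartan, Sur les z\'eros des combinaisons lin\'eaires de $p$ fonctions holomorphes donn\'ees, Mathematica (Cluj) 7 (1933).

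\bibitem{Dem} J.-P. Demailly, Holomorphic Morse inequalities and the Green-Griffiths-Lang conjecture, Pure Appl. Math. Q. 7 (2011).

\bibitem{DL} G. Dethloff and S. Lu, Logarithmic jet bundles and applications, Osaka J. Math. 38 (2001).

\bibitem{D1} X. J. Dong, Carlson-Griffiths' theory via Brownian motion, arXiv preprint, 2020.

\bibitem{D2} X. J. Dong, On Picard's problem via Nevanlinna theory II, arXiv:2604.03223.

\bibitem{GG} M. Green and P. Griffiths, Two applications of algebraic geometry to entire holomorphic mappings, in: The Chern Symposium 1979, Springer, 1980.

\bibitem{Gr} P. Griffiths, Holomorphic mappings: survey of some results and discussion of open problems, Bull. Amer. Math. Soc. 78 (1972).

\bibitem{GK} P. Griffiths and J. King, Nevanlinna theory and holomorphic mappings between algebraic varieties, Acta Math. 130 (1973).

\bibitem{GHX} B. Guo, L. Hou and S.-Y. Xie, Kobayashi hyperbolicity conjecture, arXiv:2612.13488.

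\bibitem{HVX} D. T. Huynh, D.-V. Vu and S.-Y. Xie, Entire holomorphic curves into projective spaces intersecting a generic hypersurface of high degree, Ann. Inst. Fourier 69 (2019).

\bibitem{Ko} S. Kobayashi, Differential Geometry of Complex Vector Bundles, Princeton University Press, 1987.

\bibitem{Balls} Nevanlinna theory for prescribed balls on complex manifolds, arXiv:2612.13081.

\bibitem{NWY} J. Noguchi, J. Winkelmann and K. Yamanoi, The second main theorem for holomorphic curves into semi-abelian varieties II, Forum Math. 20 (2008).

\bibitem{Ru} M. Ru, Holomorphic curves into algebraic varieties, Ann. of Math. 169 (2009).

\bibitem{RV} M. Ru and P. Vojta, A birational Nevanlinna constant and its consequences, Amer. J. Math. 142 (2020).

\bibitem{Sh} B. Shiffman, Nevanlinna defect relations for singular divisors, Invent. Math. 31 (1975).

\bibitem{SY} Y.-T. Siu and S.-K. Yeung, Defects for ample divisors of abelian varieties, Schwarz lemma, and hyperbolic hypersurfaces of low degrees, Amer. J. Math. 119 (1997).

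\bibitem{St} W. Stoll, The Ahlfors-Weyl theory of meromorphic maps on parabolic manifolds, in: Value Distribution Theory, Lecture Notes in Math. 981, Springer, 1983.

\bibitem{Vo} P. Vojta, Diophantine approximation and Nevanlinna theory, in: Arithmetic Geometry, Lecture Notes in Math. 2009, Springer, 2011.

\end{thebibliography}

\end{document}
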